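# Quasitoric SU-manifolds, flops, and the integral kernel of the elliptic genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which SU-bordism classes contain a quasitoric SU-manifold. They form exactly Totaro's ideal of SU-flops, and they are characterised by the complex elliptic genus together with two mod 2 obstructions. We compute the SU-bordism ring modulo flops over the integers. It differs from the ring of topological Jacobi forms, first in dimension 24. We also determine, for every integer $t$, the SU-bordism classes that admit a circle action of type $t$. Finally, flops generate the kernel of the elliptic genus on integral complex bordism.

## 1. Introduction

Buchstaber, Panov and Ray [BPR2] proved that the Krichever–Höhn elliptic genus $\varphi$ vanishes on quasitoric SU-manifolds, and conjectured that these manifolds all bound. Lü and Wang [LW] gave counterexamples. This left the question, posed in [CLP], of which classes in $\Omega^{SU}_*$ are quasitoric. We answer it, together with the corresponding questions for flops and circle actions.

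### Definitions

For a stably complex manifold $X$, let $\det X$ be the determinant of its stable tangent bundle. An SU-structure is a homotopy class of trivialisations of $\det X$. A *quasitoric SU-manifold* is an omnioriented quasitoric manifold with $c_1=0$. It is simply connected, so its SU-structure is unique.

Let $A,B$ be complex bundles of rank two over a closed stably complex manifold $Z$. The *twisted bundle* $P(A,B)$ is $\mathbb P(A\oplus B^*)$ with the stably complex structure
$$TZ\oplus (A\otimes\gamma)\oplus(B\otimes\gamma^{-1}),$$
where $\gamma$ is the dual tautological line bundle. Its determinant is the pullback of $\det Z\otimes\det A\otimes\det B$. A trivialisation of this line bundle makes $P(A,B)$ an SU-manifold, called an *SU-flop* [T]. Let $I\subset\Omega^{SU}_*$ be the ideal generated by SU-flops.

Circle actions are required to preserve the complex structure on $TX\oplus\mathbb R^r$, with trivial action on $\mathbb R^r$. Write $\mathbb C_t$ for the representation of weight $t$. An action on an SU-manifold $M$ has *type $t$* if it is nontrivial on each component and the SU-structure is given by an equivariant isomorphism $\det M\cong M\times\mathbb C_t$.

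Every nontrivial action on a connected SU-manifold has a type. Indeed, it acts on $\det M$ by a cocycle $g^te^{i\psi(g,m)}$, and the real cocycle $\psi$ is removed by averaging. At a fixed point, $t$ is the sum of the weights. Let $J_t\subset\Omega^{SU}_*$ be the ideal of classes that have a representative with an action of type $t$.

Let $\theta$ generate $\Omega_1^{SU}=\mathbb Z/2$. Let $\operatorname{Och}:\Omega^{Spin}_*\to KO_*[[q]]$ be Ochanine's refined elliptic genus [O].

### Previous results

* Lü and Panov [LP] found quasitoric polynomial generators of $\Omega^{SU}_*[1/2]$ in all even dimensions at least 10.
* Höhn [H] proved that, rationally, $J_t=\ker\varphi$ for $t\ne0$ and $J_0=\ker\hat A$.
* Totaro [T] proved that flops generate $\ker\varphi$ in $\Omega^U_*\otimes\mathbb Q$ and in $\Omega^{SU}_*[1/2]$. He posed the problem of computing $\Omega^{SU}_*/I$ integrally.
* Bauer and Yamashita [BY] found the integral image of $\varphi$. They constructed a surjection $\Omega_*^{SU}/I\to\pi_*\mathrm{tjF}$ onto connective topological Jacobi forms, and asked whether it is injective or needs a modification.

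### New results

**Theorem A.** *The ideal $I$ vanishes in odd dimensions. For $x\in\Omega^{SU}_{2n}$ with $n\geq1$, the following are equivalent.*

1. *$x$ is represented by a quasitoric SU-manifold.*
2. *$x\in I$.*
3. *$\varphi(x)=0$; in addition $\theta x=0$ if $n\equiv0\pmod 4$, and $\operatorname{Och}(x)=0$ if $n\equiv1\pmod4$.*

By [ABP], the condition $\theta x=0$ in dimension $8k$ says that all KO-characteristic numbers of $x$ are even.

To describe the quotient ring, give $b_i$ and $w_i$ dimension $2i$, and put
$$\mathbf J=\mathbb Z[b_2,b_3,b_4,b_8]/(b_4^2-b_2b_3^2-4b_8),\qquad \mathbf J'=\mathbb Z[b_2^2,b_8]+(2,b_3,b_4)\subset\mathbf J,$$
$$\Lambda=\mathbb F_2[\theta,w_4,w_8,w_{12},\dots]/(\theta^3,\ \theta^2w_{4k}\ (k\ge3)).$$
Both $\mathbf J'$ and $\Lambda$ map onto $\mathbb F_2[w_4,w_8]$. The first map kills $(2,b_3,b_4)$ and sends $b_2^2,b_8$ to $w_4,w_8$. The second kills $\theta$ and the $w_{4k}$ with $k\ge3$. The ring $\mathbf J'$ is the image of $\varphi$ found in [BY].

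**Theorem B.** *There is a ring isomorphism*
$$\Omega_*^{SU}/I\;\cong\;\mathbf J'\times_{\mathbb F_2[w_4,w_8]}\Lambda .$$

It follows that the map of Bauer and Yamashita is not injective, and that its kernel is generated by $w_{12},w_{16},\dots$ (Corollary 6.2).

**Theorem C.** *In $\Omega^{SU}_*$,*
$$J_t=\begin{cases} I& t\text{ odd},\\ \ker\varphi& t\ne0\text{ even},\\ \ker(\hat A:\Omega^{SU}_*\to\mathbb Z)&t=0.\end{cases}$$

**Theorem D.** *The kernel of $\varphi$ on $\Omega^U_*$ is additively generated by differences of smooth projective varieties related by a classical flop. In particular, $\Omega^U_*$ modulo flops is torsion-free.*

K-equivalent smooth projective varieties have the same elliptic genus [Wa]. So they differ in integral complex bordism by a sum of classical flops.

The method is to work in the Conner–Floyd ring $W$, which is polynomial over $\mathbb Z$. Twisted bundles supply all but three of its generators, even at the prime 2. We then pass to $\Omega^{SU}_*$ through the boundary map. Flops in $W[1/2]$ were considered in [Ba].

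## 2. Background

### The Conner–Floyd ring

The following facts are from [CF] and [S]; see [CLP] for a modern account. *Degree* means half the real dimension.

Let $\alpha:\Omega^{SU}_*\to\Omega^U_*$ be the forgetful map. Taking zero loci of transverse sections defines three operations:

* $\beta:\Omega^U_j\to\Omega^{SU}_{j-2}$, from $\det X$;
* $\Delta:\Omega_j^U\to\Omega^U_{j-4}$, from $\det X\oplus\overline{\det X}$;
* $\pi:\Omega_j^U\to\Omega_j^U$, from $\det X\otimes\mathcal O(1)$ over $X\times\mathbb{CP}^1$.

Put $\partial=\alpha\beta$. Then $\partial^2=0$, and $\beta$ is $\Omega^{SU}_*$-linear.

The group $W=\ker\Delta$ consists of the classes whose Chern numbers with a factor $c_1^2$ vanish. Write $W_n$ for its part of degree $n$. The operation $\pi$ is a projection onto $W$. Hence each class in $W$ has a representative whose determinant is induced from $\mathbb{CP}^1$.

Let $s_n$ be the $n$th power sum of the Chern roots. The definition of $\pi$ gives
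$$s_n(\pi X)=s_n(X)-(n+1)c_1^n[X]\qquad(n\ge2).\tag{2.1}$$
Put $m_n=p$ if $n+1$ is a power of a prime $p$, and $m_n=1$ otherwise.

**(W1)** Put $V=[\mathbb{CP}^1]^2-[\mathbb{CP}^2]$ and $a*b=ab+2V\,\partial a\,\partial b$. With this product,
$$W=\mathbb Z[x_1,x_3,x_4,\dots],\qquad x_1=[\mathbb{CP}^1].$$
For $n\ge3$, any element of $W_n$ with $s_n=\pm m_nm_{n-1}$ may serve as $x_n$. We have $\partial x_1=2$ and
$$\partial(a*b)=a*\partial b+\partial a*b-x_1*\partial a*\partial b.$$
The generators can be chosen with $\partial x_{2k}=x_{2k-1}$ for $k\geq2$.

**(W2)** There are exact sequences
$$0\to\Omega^{SU}_{2n-1}\xrightarrow{\theta}\Omega^{SU}_{2n}\xrightarrow{\alpha}W_n\xrightarrow{\beta}\Omega^{SU}_{2n-2}\xrightarrow{\theta}\Omega^{SU}_{2n-1}\to0.$$
Also $\Omega_2^{SU}=\{0,\theta^2\}$ and $\theta^3=0$.

**(W3)** $H(W,\partial)$ is a polynomial $\mathbb F_2$-algebra with one generator in each of the degrees $2,8,12,16,\dots$. The image of $\alpha$ in $W_n$ is $\ker\partial$ if $n\not\equiv2\pmod4$, and is $\operatorname{im}\partial$ otherwise.

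Note that $a*b=ab$ if either factor is a cycle, and that
$$2a=\partial(x_1*a)+x_1\partial a\qquad(a\in W).\tag{2.2}$$
By (W1), the element
$$N(a)=a*a-x_1*a*\partial a=a^2-x_1a\,\partial a-2V(\partial a)^2\tag{2.3}$$
is a cycle for every $a\in W$.

Choose generators with $\partial x_{2k}=x_{2k-1}$, and define the cycles
$$b_2=x_1*x_1=9[\mathbb{CP}^1]^2-8[\mathbb{CP}^2],\quad b_3=x_3,\quad b_4=2x_4-x_1x_3,\quad b_8=N(x_4).$$
Since $\operatorname{Td}(b_2)=1$, we may first change $x_4$ by a multiple of $b_2^2$ so that $\operatorname{Td}(x_4)=0$. We do so.

### Elliptic genera

**(E1)** [T, §§3–4] We have $\varphi(X)=\int_Xe^{\kappa c_1}\mathcal E(TX)$, where $\kappa$ is a formal variable and $\mathcal E$ is a stable multiplicative class independent of $\kappa$. The values of $\varphi$ on $\mathbb{CP}^1$ and on polynomial generators of $\Omega_*^{SU}\otimes\mathbb Q$ of degrees $2,3,4$ are algebraically independent. Moreover $\varphi(P(A,B))=0$ for every twisted bundle.

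**(E2)** [K, H, AH] The genus $\varphi$ vanishes on $J_t$ for $t\ne0$, and $\hat A$ vanishes on $J_0$.

**(E3)** [O] The ring homomorphism $\operatorname{Och}$ is the KO-valued Dirac index twisted by
$$\Theta=\bigotimes_{i\ge1}\Lambda_{-q^{2i-1}}(\tilde T)\otimes S_{q^{2i}}(\tilde T),\qquad \tilde T=TX-\dim X.$$
Put $\operatorname{och}(X)=\int_X\hat A\operatorname{ch}(\Theta\otimes\mathbb C)$. This oriented genus is a specialisation of $\varphi$. In dimension 4 it equals $\operatorname{sign}(X)\,\delta$, with $\delta=-\frac18+O(q)$. In dimension 8, if $\hat A(X)=0$, it equals $\operatorname{sign}(X)\,\varepsilon$, with $\varepsilon=q+O(q^2)$.

**(E4)** [Z] Let $X^{8k+4}$ be a closed $\mathrm{Spin}^c$ manifold with determinant class $c$, and let $\xi$ be a real bundle on $X$. Then $\int_X\hat A\,e^{c/2}\operatorname{ch}(\xi\otimes\mathbb C)$ reduces mod 2 to the mod 2 Dirac index, twisted by $\xi$, of the spin submanifold dual to $c$.

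## 3. The kernel of $\varphi$ in $W$ and in $\Omega^U_*$

Call $P(A,B)$ *split* if $A=L_1\oplus L_2$ and $B^*=L_3\oplus L_4$ for line bundles $L_i$. The classes of split twisted bundles, over possibly disconnected bases, form an ideal $\mathcal F\subset\Omega^U_*$.

The determinant of a twisted bundle comes from its base, so the sections defining $\partial$ and $\pi$ can be chosen on the base. Therefore $\partial\mathcal F\subset\mathcal F$ and $\pi\mathcal F\subset\mathcal F$. In particular,
$$K=W\cap\mathcal F$$
is a $\partial$-stable ideal of $(W,*)$.

The next lemma extends to all primes the calculation that Totaro used at odd primes.

**Lemma 3.1.** *For each $n\ge5$, $K$ contains a polynomial generator of $W$ of degree $n$.*

*Proof.* Take $Z=\prod_{i=1}^4\mathbb{CP}^{r_i}$ with $\sum r_i=n-3$, and let $L_i$ be $\mathcal O(1)$ on the $i$th factor. Put $u_i=c_1(L_i)$ and $h=c_1(\gamma)$. The fibre integral of $h^{3+j}$ is the degree $j$ part of $\prod(1+u_i)^{-1}$. So the split twisted bundle $P$ satisfies
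$$\int_P(h+u_i)^n=\sum_{j=0}^{r_i}(-1)^{n-3-j}\binom nj=(-1)^{n-3}g(r_i),\qquad g(r)=(-1)^r\binom{n-1}r.$$
Hence
$$(-1)^{n-3}s_n(P)=g(r_1)+g(r_2)+(-1)^n\bigl(g(r_3)+g(r_4)\bigr).$$
Since $c_1(P)$ comes from $Z$, (2.1) gives $s_n(\pi P)=s_n(P)$. Also $\pi P\in K$.

Let $d$ be the greatest common divisor of these numbers. By (W1), $m_nm_{n-1}$ divides $d$. It suffices to prove the converse. For $n=5$, the choice $(2,0,0,0)$ gives $5=m_5m_4$.

Let $n\ge6$. Comparing $(r,0,n-3-r,0)$ with $(r-1,1,n-3-r,0)$ gives
$$(-1)^r\binom nr\equiv-n\pmod d\qquad(1\le r\le n-3).$$
Subtracting consecutive congruences shows that $d$ divides $\binom{n+1}r$ for $2\le r\le n-3$. By symmetry this holds for $2\le r\le n-1$.

Fix a prime $p$, and let $p^s$ be its largest power not exceeding $n+1$. We apply the theorems of Lucas and Kummer.

* If $s=0$, then $p\nmid\binom{n+1}2$.
* If $s\geq 1$ and $n+1\ge p^s+2$, then $p\nmid\binom{n+1}{p^s}$.
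* If $n+1\in\{p^s,p^s+1\}$, then $p\mid m_nm_{n-1}$. Here $p^2\nmid\binom{n+1}{r}$, where $r=p^{s-1}$ if $s\ge2$ and $r=2$ if $s=1$.

Thus $d\mid m_nm_{n-1}$. ∎

Let $R=\mathbb Z[x_1,x_3,x_4]\subset(W,*)$. This subring is $\partial$-stable.

**Proposition 3.2.** *The genus $\varphi$ is injective on $R$. Moreover $W=R\oplus K$ and $K=W\cap\ker\varphi$.*

*Proof.* We have $s_2(b_2)=-24$, $s_3(b_3)=\pm6$ and $s_4(b_4)=\pm20$. So $b_2,b_3,b_4$ are polynomial generators of $\Omega^{SU}_*\otimes\mathbb Q$. With the ordinary product,
$$R\otimes\mathbb Q=\mathbb Q[b_2,b_3,b_4]\oplus x_1\mathbb Q[b_2,b_3,b_4].$$
By (E1), $\varphi$ is injective on $R$ and zero on $K$. By Lemma 3.1, $W=R+K$. The assertions follow. ∎

For $k\ge3$, replace $x_{2k}$ and $x_{2k-1}$ by their components in $K$. This changes them by decomposables and preserves $\partial x_{2k}=x_{2k-1}$. From now on,
$$K=(x_5,x_6,\dots).$$

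We will use the following fact twice.

**(G)** The group $\Omega^U_*((\mathbb{CP}^\infty)^r)$ is generated by smooth projective toric varieties equipped with $r$ algebraic line bundles.

Indeed, it is a free $\Omega_*^U$-module on products of projective spaces, and smooth projective toric varieties generate $\Omega^U_*$ [BR].

**Proof of Theorem D.** We first show that $\Delta\mathcal F\supset\mathcal F$, by a variant of a construction in [CF]. Given $X$ with $D=\det X$, give $X'=\mathbb P(\mathbb C^2\oplus D^{-1})$ the stably complex structure
$$TX\oplus\gamma\oplus\bar\gamma\oplus(\gamma\otimes D^{-1}).$$
Then $\det X'=\gamma$. The first two coordinates define a transverse section of $\gamma\oplus\bar\gamma$ with zero locus $\mathbb P(D^{-1})=X$. On this locus $\gamma\otimes D^{-1}$ is trivial, so $\Delta[X']=\pm[X]$. If $X$ is a split twisted bundle, then $D$ comes from the base, and $X'$ is again a split twisted bundle.

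Next, $\Delta$ preserves $\ker\varphi$. By (E1), $\varphi(X)=0$ means that $\int_Xc_1^j\mathcal E=0$ for all $j$. The corresponding numbers of $\Delta X$ have the form $\int_XF(c_1)\mathcal E$ for power series $F$, so they vanish too.

Now let $\varphi(x)=0$. By induction on the degree, $\Delta x\in\mathcal F$. So $\Delta x=\Delta x'$ for some $x'\in\mathcal F$, and $x-x'\in W\cap\ker\varphi=K$. Hence $\ker\varphi=\mathcal F$.

By (G), $\mathcal F$ is generated by twisted bundles with $Z$ smooth projective and $A,B$ algebraic. Each of these is bordant to the difference of the two sides of a classical flop. Conversely, every such difference lies in $\ker\varphi$. Both facts are in [T, §4]. ∎

## 4. The ideal $\beta K$

By (W1), $\partial W$ lies in the ideal $(2,x_3,x_5,x_7,\dots)$. Reducing modulo this ideal gives a ring map
$$H(W)\to\mathbb F_2[x_1,x_4,x_6,\dots].$$
It sends $b_2$ and the $N(x_{2k})$ to the algebraically independent elements $x_1^2$ and $x_{2k}^2$. Comparing dimensions with (W3), and using $W=R\oplus K$, we obtain
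$$H(W)=\mathbb F_2[b_2,N(x_4),N(x_6),\dots],\qquad H(R)=\mathbb F_2[b_2,b_8].\tag{4.1}$$

By (W3), we can choose $w_{4k}\in\Omega^{SU}_{8k}$ with
$$\alpha w_4=b_2^2,\qquad \alpha w_{4k}=N(x_{2k})\quad(k\ge2).$$
Since $\theta^3=0$, (W2) shows that the even-dimensional part of $\ker\alpha$ lies in $\beta W$. Hence $\Omega^{SU}_{\rm even}/\beta W=\operatorname{im}\alpha/\partial W$. Now (W2), (W3) and (4.1) give
$$\Omega^{SU}_*/\beta W=\mathbb F_2[\theta,w_4,w_8,\dots]/(\theta^2).\tag{4.2}$$

As $b_2\notin\operatorname{im}\alpha$, we have $\beta b_2=\theta^2$. For $k\ge3$ we have $N(x_{2k})\in K$, and therefore
$$\varphi(w_{4k})=0,\qquad\theta^2w_{4k}=\beta\bigl(b_2N(x_{2k})\bigr)\in\beta K.\tag{4.3}$$

In dimensions $8k+2$ we regard $\operatorname{Och}$ as taking values in $\mathbb F_2[[q]]$.

**Lemma 4.1.**

1. *If $a\in W_{4k+2}$, then $\operatorname{Och}(\beta a)=\operatorname{och}(a)\bmod2$.*
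2. *$\operatorname{och}(b_2)=1+O(q)$, $\operatorname{och}(x_4)=\pm\varepsilon$, and $\operatorname{och}(b_8)=\varepsilon^2$.*
3. *If $f\in\mathbb F_2[w_4,w_8]$ is homogeneous and nonzero, then $\operatorname{Och}(\theta^2f)$ is nonzero and has even order in $q$.*

*Proof.* (1) Represent $a$ by a manifold $X$ whose determinant is induced from $\mathbb{CP}^1$. Then $\beta a$ is represented by a submanifold with trivial normal bundle, so $\Theta$ restricts to the bundle $\Theta$ of that submanifold. We have $c_1^2=0$, and the term linear in $c_1$ contributes nothing for dimension reasons. So the integral in (E4) with $\xi=\Theta$ is $\operatorname{och}(a)$.

(2) The signature of $b_2$ is $-8$. As in (1), $\hat A(x_4)=\operatorname{Td}(x_4)=0$. An 8-manifold with $\hat A=0$ has $s_4=p_1^2-2p_2=-10\operatorname{sign}$. Since $s_4(x_4)=\pm10$, we get $\operatorname{och}(x_4)=\pm\varepsilon$. The last formula follows from (2.3) and $\operatorname{och}(x_3)=0$.

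(3) By (2), $\operatorname{Och}(\theta^2w_4^iw_8^j)$ has leading term $q^{2j}$. In a fixed dimension these leading terms are distinct. ∎

**Proposition 4.2.** *A class $x\in\Omega^{SU}_{2n}$ lies in $\beta K$ if and only if it satisfies condition (3) of Theorem A.*

*Proof.* Let $x=\beta a$ with $a\in K$. Then $\varphi(x)=\varphi(\partial a)=0$, and $\theta x=0$ by (W2). If $n\equiv1\pmod 4$, then $\operatorname{Och}(x)=0$ by Lemma 4.1(1), because $\operatorname{och}(a)=0$.

Conversely, assume (3). By (4.2), $\Omega^{SU}_{2n+1}=0$ unless $4\mid n$. So $\theta x=0$ in all cases, and $x\in\beta W$. After subtracting an element of $\beta K$, we may assume $x=\beta r$ with $r\in R_{n+1}$. Then $\varphi(\partial r)=0$, so $\partial r=0$ by Proposition 3.2.

If $n+1\not\equiv2\pmod4$, then $r\in\operatorname{im}\alpha=\ker\beta$, and $x=0$.

Otherwise (4.1) gives $r\equiv b_2f(b_2^2,b_8)$ modulo $\partial R\subset\ker\beta$, for some polynomial $f$. Hence $x=\theta^2f(w_4,w_8)$. Since $\operatorname{Och}(x)=0$, Lemma 4.1(3) gives $x=0$. ∎

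## 5. Proof of Theorem A

### Circle actions of odd type

Call an equivariant complex bundle over a closed $S^1$-manifold *basic* if every isotropy group acts trivially on the corresponding fibre. By the slice theorem and compactness, finitely many invariant sections generate a basic bundle. This has two consequences. A generic linear combination of these sections is transverse to zero, by Sard's theorem. The bundle also has an equivariant complement in a product bundle with trivial action on the fibre.

So, in a stably complex $S^1$-manifold, the zero locus of such a section is again a stably complex $S^1$-manifold. If the action is trivial on a component of the zero locus, it is trivial on the normal bundle, and hence on the ambient component.

Say that an action on a stably complex manifold $X$ has *weak type $t$* if it is nontrivial on each component and $\det X\otimes\mathbb C_{-t}$ is basic. The classes of such manifolds form an ideal $\mathcal J_t\subset\Omega_*^U$. Using invariant sections, we obtain
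$$\alpha J_t\subset\mathcal J_t,\qquad\beta\mathcal J_t\subset J_t,\qquad\pi\mathcal J_t\subset\mathcal J_t.$$

On a split twisted bundle, let the circle act on $L_1,\dots,L_4$ with weights $t+1,-1,0,0$. The factors $\gamma$ cancel equivariantly in the determinant, so this action has weak type $t$. Thus
$$K\subset\mathcal J_t,\qquad\beta K\subset J_t\qquad\text{for all }t.\tag{5.1}$$

If $a\in W\cap\mathcal J_t$, then both $\partial(x_1*a)$ and $\partial a$ lie in $\alpha J_t$. By (2.2), (E2) and Proposition 3.2,
$$W\cap\mathcal J_t=K\quad(t\ne0),\qquad\operatorname{Td}(W\cap\mathcal J_0)=0.\tag{5.2}$$

**Proposition 5.1.** *For odd $t$, $J_t=\beta K$. If an action of odd type $t$ has isolated fixed points, then the SU-bordism class is determined by the weights and signs at those points. Two points with equal weights and opposite signs may be disregarded.*

*Proof.* Let $M$ have type $t$. Form $E=S^3\times_{S^1}M\to S^2$, using the Hopf bundle for which $\mathbb C_1$ induces $\mathcal O(1)$. Since $1-t$ is even, the oriented sphere has a stably complex structure with $c_1=1-t$. With this choice, $\det E$ is the pullback of $\mathcal O(1)$. A section of $\mathcal O(1)$ with one zero gives
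$$\beta[E]=[M]\quad\text{in }\Omega^{SU}_*.$$
If $\dim M$ is odd, then $[E]=0$. Otherwise $[E]\in W$, and the fibrewise action has weak type $t$. So $[E]\in K$ by (5.2). Together with (5.1), this proves $J_t=\beta K$.

Suppose the fixed points of $M$ are isolated. Localisation expresses each Chern number of $E$ as a sum over these points, of the sign times a function of the weights. The Chern numbers determine $[E]$, and hence $[M]$. ∎

### Quasitoric manifolds

We recall some facts from [BPR1, BPR2]. An omnioriented quasitoric $2n$-manifold has $c_1=0$ exactly when some linear form $\ell:\mathbb Z^n\to\mathbb Z$ equals 1 on all characteristic vectors. The weights at a vertex form the basis dual to the characteristic vectors there. So the circle given by $v\in\mathbb Z^n\setminus\{0\}$ has type $\ell(v)$.

Let $\Sigma=(S^2)^n$, with characteristic matrix consisting of two identity blocks. Its fixed points have equal weights, and half of them have each sign.

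Let $n\geq2$, and normalise quasitoric manifolds $M,M'$ so that the characteristic vectors at a chosen vertex are the standard basis. Then there is a quasitoric connected sum $M\#\Sigma\#M'$, formed at pairs of fixed points with equal weights and opposite signs. Each of its characteristic vectors occurs in one of the summands.

**Proposition 5.2.** *In positive dimensions, the classes of quasitoric SU-manifolds are exactly the elements of $\beta K$.*

*Proof.* A quasitoric SU-manifold has a circle of type 1. So its class lies in $\beta K$ by Proposition 5.1.

We next show that the quasitoric classes in $\Omega^{SU}_{2n}$ form a subgroup. Given finitely many quasitoric SU-manifolds with the same $\ell$, we can choose $v$ with $\ell(v)=1$ on which no weight vanishes. Proposition 5.1 then shows that $[\Sigma]=0$ and that reversing the global orientation negates the class.

For normalised $M,M'$, the form $\ell$ is the coordinate sum. Hence $M\#\Sigma\#M'$ is an SU-manifold. By Proposition 5.1 it represents $[M]+[M']$ in $\Omega^{SU}_{2n}$. For $n=1$ no sum is needed, since $K_2=0$.

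It remains to represent generators of $\beta K$. Define a homomorphism
$$\Phi:\Omega^U_*((\mathbb{CP}^\infty)^3)\to\Omega^{SU}_{*+6}$$
by sending $(Z;L_1,L_2,L_3)$ to the split twisted bundle with
$$L_4=\det Z\otimes L_1\otimes L_2\otimes L_3^{-1}$$
and its tautological SU-structure. Applying $\beta$ to a split twisted bundle gives a split SU-flop, whose trivialisation identifies $L_4$ with this line bundle. Hence $\beta K\subset\operatorname{im}\Phi$.

By (G), $\operatorname{im}\Phi$ is generated by examples with $Z$ smooth projective toric and the $L_i$ algebraic. Then $\mathbb P(\bigoplus L_i)$ is a smooth projective toric variety. Its invariant divisors are the preimages of those of $Z$, together with four coordinate divisors with line bundles $\gamma\otimes L_i$. As in [LW, LP], reversing the orientations of the last two divisors gives an omniorientation that induces the twisted structure. So these generators are quasitoric. ∎

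### Flops

**Proposition 5.3.** $I=\beta K$.

*Proof.* We have just seen that $\beta K\subset I$. For the converse we must allow bundles $A,B$ that do not split.

Let $G_j$ be the bordism group of triples $(Z^j,A,B)$ with a trivialisation $\sigma$ of $D=\det Z\otimes\det A\otimes\det B$. By Pontryagin–Thom,
$$G_j=\tilde\Omega^{SU}_{j+8}(T),\qquad T=MU(2)\wedge MU(2).$$

*Claim: $G_j=0$ for $j\equiv3,5,7\pmod8$.*

The group $\tilde H^*(MU(2);\mathbb F_2)$ has basis $c_1^ic_2^l$ with $l\ge1$, and
$$Sq^2(c_1^ic_2^l)=(i+l)c_1^{i+1}c_2^l.$$
Its $Sq^2$-homology is spanned by the even powers of $c_2$. By the Künneth formula, the $Sq^2$-homology of $T$ lies in dimensions divisible by 8.

Consider the Atiyah–Hirzebruch spectral sequence for $\tilde\Omega^{SU}_*(T)$. Since $T$ has only even cells, $d_2=Sq^2_*\otimes\theta$. By (4.2), the terms of odd total dimension lie in the rows $8k+1$. By (W2), multiplication by $\theta$ maps onto $\Omega^{SU}_{8k+1}$ and is injective on it. So the $E^3$-term in that row is the $Sq^2_*$-homology of $T$ tensored with $\Omega^{SU}_{8k+1}$. This proves the claim.

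Now let $x\in\Omega^{SU}_{j+6}$ be the flop associated with an element of $G_j$.

If $j$ is odd, then either $G_j=0$, or $j+6\equiv7\pmod8$ and $\Omega^{SU}_{j+6}=0$. So $x=0$.

If $j\equiv0\pmod8$, then $x$ has degree $3$ mod $4$ and $\varphi(x)=0$. So $x\in\beta K$ by Proposition 4.2.

For the remaining even $j$ we have $G_{j+1}=0$. On $Z\times\{z\in\mathbb C:|z|\le1\}$, consider the section $z\sigma$ of $D$. The boundary defines an element of $G_{j+1}$, so we can glue on a null-bordism. We obtain a closed triple $(Z',A',B')$ and a section of its line bundle $D'$ that vanishes transversely exactly along $Z$. The normal bundle of $Z$ is trivial, so $c_1(D')^2=0$. Therefore $[P(A',B')]\in W\cap\ker\varphi=K$, and $\beta[P(A',B')]=x$. ∎

Propositions 4.2, 5.2 and 5.3 prove Theorem A. With Proposition 5.1, they also prove Theorem C for odd $t$.

## 6. The quotient ring

**Proof of Theorem B.** Put $C=\mathbb Z[b_2,b_3,b_8]$. The ring $R$ is a free $C$-module on $1,x_1,x_4,x_1*x_4$. The $C$-linear map $\partial$ sends these elements to $0,2,b_3,b_4$. With (4.1), this shows that the cycles of $R$ are $C\oplus b_4C$.

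Expanding gives $b_4^2=b_2b_3^2+4b_8$. So the ring of cycles of $R$ is $\mathbf J$, and the boundaries form the ideal $(2,b_3,b_4)$. By (W3) and Proposition 3.2, composing $\alpha$ with the projection $W\to R$ gives
$$\Omega^{SU}_*/\ker\varphi\cong\mathbf J'.$$

Let $\mathfrak a\subset\beta W$ be the ideal generated by $I$ and the six elements
$$\beta x_1=2,\quad\beta x_4,\quad\beta(x_1*x_4),\quad\beta(b_2x_1),\quad y=\beta(b_2x_4),\quad\beta\bigl(b_2(x_1*x_4)\bigr).$$
These six elements and $\beta b_2=\theta^2$ generate $\beta R$ as a module over $\mathbb Z[w_4,\beta x_4,w_8]$. Hence $\beta W=\mathfrak a+(\theta^2)$. By (4.2) and (4.3) there is a surjection
$$\Lambda\to\Omega^{SU}_*/\mathfrak a,$$
whose kernel lies in $\theta^2\mathbb F_2[w_4,w_8]$. We show that this kernel is zero.

Let $\chi$ be $\operatorname{Och}$ followed by reduction modulo the ideal of $KO_*$ generated by $2$ and $KO_4$. This reduction is injective in dimensions $8k+2$. The ring $\Omega^{SU}_*$ is generated by $I$, the six elements above, $\theta$, and the $w_{4k}$.

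The map $\chi$ kills $I$, by Theorem A, and kills $w_{4k}$ for $k\ge3$. It also kills the listed elements other than $y$. Three of them have dimensions 4, 6 and 12, where the target is zero, and the other two have genus $2$ and $\pm2\varepsilon$.

Since $\chi(y)$ is divisible by $\eta^2$, we have $\chi(\theta y)=\chi(y^2)=0$. So $\chi(\mathfrak a)$ is spanned by the elements $\chi(yw_4^iw_8^j)$. By Lemma 4.1 these have leading terms $q^{2j+1}$. Thus every nonzero homogeneous element of $\chi(\mathfrak a)$ has odd order in $q$. Lemma 4.1(3) now gives $\mathfrak a\cap\theta^2\mathbb F_2[w_4,w_8]=0$, and so $\Omega^{SU}_*/\mathfrak a=\Lambda$.

The proof of Proposition 4.2 shows that
$$\beta W\cap\ker\varphi=I+\theta^2\mathbb F_2[w_4,w_8].$$
Hence $\mathfrak a\cap\ker\varphi=I$. Since $\theta\in\ker\varphi$, the image of $\mathfrak a$ in $\mathbf J'$ equals that of $\beta W$, which is $(2,b_3,b_4)$. So
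$$\Omega^{SU}_*/(\mathfrak a+\ker\varphi)=\mathbb F_2[w_4,w_8].$$
The quotient of a ring by an intersection of two ideals is the fibre product of the two quotients over the quotient by their sum. This gives the theorem. ∎

Let $p(k)$ be the number of partitions of $k$, and put $e(k)=p(k)-\lfloor k/2\rfloor-1$. This counts the monomials in $w_4,w_8,\dots$ of dimension $8k$ that involve some $w_{4i}$ with $i\ge3$. It is positive exactly when $k\geq3$. Theorems A and B give the following.

**Corollary 6.1.** *In dimension $8k$, the quasitoric classes have index $2^{e(k)}$ in $\ker\varphi$. In dimension $8k+2$, the quasitoric torsion classes form a group $(\mathbb Z/2)^{e(k)}$.*

For example, $w_{12}\in\Omega^{SU}_{24}$ has zero elliptic genus but is not quasitoric. The class $\theta^2w_{12}$ contains a quasitoric 26-manifold that bounds a stably complex manifold but no SU-manifold.

The next corollary uses two results from recent preprints; nothing else in this paper depends on them.

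* By [BY], there is a map of spectra inducing a surjection $\operatorname{jac}:\Omega^{SU}_*\to\pi_*\mathrm{tjF}$. It kills $I$, and its composite with the edge map to Jacobi forms is $\varphi$.
* By the computation of $\pi_*\mathrm{tjF}$ in [BM] (see also [BY, §5]), the kernel of the edge map is $(\mathbb Z/2)^{\lfloor k/2\rfloor+1}$ in dimensions $8k+1$ and $8k+2$, and is zero otherwise.

**Corollary 6.2.** *The map $\operatorname{jac}$ induces an isomorphism*
$$\Omega^{SU}_*/(I,w_{12},w_{16},\dots)\cong\pi_*\mathrm{tjF}.$$
*The kernel of $\Omega^{SU}_*/I\to\pi_*\mathrm{tjF}$ is $(\mathbb Z/2)^{e(k)}$ in dimensions $8k$ and $8k+1$, and is zero otherwise.*

*Proof.* By Theorem B, the ideal $(w_{12},w_{16},\dots)$ of $\Omega^{SU}_*/I$ has an $\mathbb F_2$-basis consisting of the elements $\mu$ and $\theta\mu$, where $\mu$ runs over the monomials counted by the numbers $e(k)$. We have $\varphi(\mu)=0$, and the edge map is injective in dimension $8k$. So $\operatorname{jac}(\mu)=0$, and $\operatorname{jac}(\theta\mu)=\eta\operatorname{jac}(\mu)=0$.

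In the quotient by this ideal, $\ker\varphi$ is $\{\theta,\theta^2\}\cdot\mathbb F_2[w_4,w_8]$. It surjects onto the kernel of the edge map, and the two groups have the same finite order in each dimension. So the induced surjection is injective. ∎

## 7. Circle actions of even type

We now realise the cycles $N(a)$ by SU-manifolds with circle actions.

**Lemma 7.1.** *There are a closed stably framed 4-manifold $Y$, a double cover $\rho:\tilde Y\to Y$, and a line bundle $L$ on $\tilde Y$ such that $\rho_*L$ has trivial determinant and $c_2(\rho_*L)[Y]=1$.*

*Proof.* Let $\xi\to S^4$ be the $SU(2)$-bundle with $c_2=1$. The unordered pairs of orthogonal lines in its fibres form an $\mathbb{RP}^2$-bundle $Q\to S^4$. The fibre has Euler characteristic 1. So the Becker–Gottlieb transfer [BG], applied to the framed bordism class of the identity of $S^4$, gives a stably framed $Y\to Q$ of degree one over $S^4$. Let $\tilde Y$ parametrise the choice of one line of the pair, and let $L$ be that line. Then $\rho_*L$ is the pullback of $\xi$. ∎

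In particular, the deck transformation carries $L$ to $L^{-1}$, and $c_1(L)^2[\tilde Y]=-2$.

**Proposition 7.2.** *If $m$ is even and $a\in W_m\cap\mathcal J_t$, then $N(a)\in\alpha J_{2t}$.*

*Proof.* Let $E$ represent $a$ with an action of weak type $t$, and put $D=\det E\otimes\mathbb C_{-t}$. Form
$$X=\tilde Y\times_{\mathbb Z/2}(E\times E),$$
where $\mathbb Z/2$ interchanges the two factors $E$. The circle acts diagonally on $E\times E$.

Write $\rho$ also for the double cover $\tilde Y\times E\times E\to X$. Bundles on $E$ are pulled back from the first factor. For a line bundle $\lambda$ on the cover, let $\operatorname{Nm}\lambda$ be the descent of the product of $\lambda$ with its translate. If $\epsilon$ is the sign line bundle, then
$$\det\rho_*\xi=\operatorname{Nm}(\det\xi)\otimes\epsilon^{\operatorname{rank}\xi}.$$

Suppose the stable structure of $E$ is $\xi=TE\oplus\mathbb R^{2r}$. The framing of $Y$ gives $X$ the invariant stable structure $\rho_*\xi-\rho_*\mathbb C^r$, where $\rho_*\mathbb C^r$ comes from $Y$. Since $m$ is even,
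$$\det X=\operatorname{Nm}(\det E)\otimes\epsilon^m=\operatorname{Nm}(D)\otimes\mathbb C_{2t}.$$
The rank two bundle $U=\rho_*(L\otimes D)$ is basic, and
$$\det U=\det(\rho_*L)\otimes\operatorname{Nm}D=\operatorname{Nm}D.$$
So the zero locus $M$ of a transverse invariant section of $U$ is an SU-manifold of type $2t$.

We compute $[M]$ in $\Omega^U_*\otimes\mathbb Q$. Let $f(z)=z+f_1z^2+f_2z^3+\cdots$ be the compositional inverse of $\sum[\mathbb{CP}^i]z^{i+1}/(i+1)$. With ordinary products,
$$f_1=-\tfrac12x_1,\qquad f_2=\tfrac12x_1^2-\tfrac13[\mathbb{CP}^2].$$
The class of any stably complex manifold is the integral of $\mathcal T=\prod z_i/f(z_i)$, where the $z_i$ are its Chern roots. Since $a\in W$,
$$G(z):=\int_Ef(c_1+z)\,\mathcal T=f(z)\,a+f'(z)\,\partial a.$$
The first coefficients of this series are
$$g_0=\partial a,\qquad g_1=a+2f_1\partial a,\qquad g_2=f_1a+3f_2\partial a.$$

The double cover of $M$ is the zero locus in $\tilde Y\times E\times E$ of a section of $(L\otimes D_1)\oplus(L^{-1}\otimes D_2)$, where $D_i$ comes from the $i$th copy of $E$. With $z=c_1(L)$, we get
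$$2[M]=\int_{\tilde Y}G(z)G(-z)=2(g_1^2-2g_0g_2).$$
Therefore
$$[M]=a^2+2f_1a\,\partial a+(4f_1^2-6f_2)(\partial a)^2=a^2-x_1a\,\partial a-2V(\partial a)^2=N(a).$$
As $\Omega^U_*$ is torsion-free, this holds integrally. ∎

The map $\alpha$ is injective in dimension $8k$, because $\Omega^{SU}_{8k-1}=0$. So (5.1) and Proposition 7.2 give
$$w_{4k}\in J_t\qquad(k\ge3,\ t\text{ even}).\tag{7.1}$$

*Remark.* If $E$ is a twisted bundle, the section of $U$ can be taken from the base. So for $k\ge3$, the class $w_{4k}$ is represented by a bundle whose fibre is a product of two twisted $\mathbb{CP}^3$'s, with monodromy allowed to interchange them. By Corollary 6.2, these are the relations one must add to flops to obtain $\pi_*\mathrm{tjF}$.

**Lemma 7.3.** *The classes $x_3$ and $x_4$ lie in $\mathcal J_0$.*

*Proof.* The almost complex sphere $S^6=G_2/SU(3)$ has $s_3=6$, and a circle in $SU(3)$ acts on it with type 0. The cycles in $W_3$ are the multiples of $x_3$, so $[S^6]=\pm x_3$.

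For $x_4$ we build a semifree 8-manifold from its fixed data. Take the three manifolds $F$ in the table below, with the indicated bundles $\nu=(\nu_+\otimes\mathbb C_1)\oplus(\nu_-\otimes\mathbb C_{-1})$.

The circle acts freely on each sphere bundle $S(\nu)$. The quotient is $\mathbb P(\nu_+\oplus\bar\nu_-)$, with stable tangent bundle
$$TF\oplus(\nu_+\otimes\gamma)\oplus(\nu_-\otimes\gamma^{-1}).$$
Its orientation is $(-1)^{\operatorname{rank}\nu_-}$ times the usual one. The table lists its characteristic numbers, with $h=c_1(\gamma)$.

| $F$ | $\nu$ | $h^3$ | $hc_1^2$ | $hs_2$ |
|---|---|---|---|---|
| point | $\mathbb C_1^2\oplus\mathbb C_{-1}^2$ | $1$ | $0$ | $4$ |
| $\mathbb{CP}^2$ | $\mathcal O(1)\otimes(\mathbb C_1\oplus\mathbb C_{-1})$ | $-1$ | $-25$ | $-7$ |
| $-\mathbb{CP}^2-2(\mathbb{CP}^1)^2$ | $\mathbb C_1\oplus\mathbb C_{-1}$ | $0$ | $25$ | $3$ |

In the second row, with $v=c_1(\mathcal O(1))$, we have $h^2=v^2$, $c_1=5v$, $s_2=7v^2$ and $\int hv^2=-1$. The remaining numbers $h^2c_1$, $c_1^3$, $c_1s_2$ and $s_3$ vanish in every row.

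So the union of the quotients is zero in the torsion-free group $\Omega^U_6(\mathbb{CP}^\infty)$. Hence the union of the sphere bundles bounds a free stably complex $S^1$-manifold. Gluing this to the disc bundles gives a closed semifree manifold $X^8$ with the stated fixed data. The weights sum to zero at every fixed point, so $X$ has weak type 0.

By localisation, with equivariant parameter $u$, we have $c_1^4[X]=0$ and
$$s_4(X)=4+\int_{\mathbb{CP}^2}\frac{(v+u)^4+(v-u)^4}{v^2-u^2}+0=4-14=-10.$$
By (2.1), the class $\pi X\in W_4\cap\mathcal J_0$ has the form $\pm x_4+c\,x_1x_3+c'b_2^2$. By (5.2) its Todd genus is zero, so $c'=0$. Since $x_3\in\mathcal J_0$, it follows that $x_4\in\mathcal J_0$. ∎

**Proof of Theorem C for even $t$.** By (E2), $J_t$ is contained in the stated kernel. We prove the reverse inclusion.

Let the circle act on itself. The invariant trivialisation of the determinant has type 0 and represents $\theta$. Multiplying this section by $z^{-t}$ gives type $t$. Since $t$ is even, the underlying spin structure is unchanged, so the class is still $\theta$. Hence $\theta\in J_t$. By (W2), $J_t$ contains all odd-dimensional classes and all of $\ker\alpha$.

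By (4.2), an even-dimensional class can be written as $x=F(w_4,w_8,\dots)+\beta a$, with $F$ an integral polynomial and $a\in W$.

Suppose $t\ne0$ and $\varphi(x)=0$. By (5.1) and (7.1), $x$ is congruent modulo $J_t$ to a class $x'=F'(w_4,w_8)+\beta r$ with $r\in R$. Then $\alpha x'\in R$ and $\varphi(x')=0$. By Proposition 3.2, $\alpha x'=0$. So $x\in J_t$.

Suppose $t=0$ and $\hat A(x)=0$. By Lemma 7.3 and (5.1), $\mathcal J_0$ contains the ideal $(x_3,x_4,x_5,\dots)$ of $W$. By Proposition 7.2, $w_{4k}\in J_0$ for all $k\ge2$. So $x$ is congruent modulo $J_0$ to a class $x'=F'(w_4)+\beta r$ with $r\in\mathbb Z[x_1]\subset(W,*)$.

Now $\alpha x'$ is a homogeneous cycle in $\mathbb Z[x_1]$, hence a multiple of a power of $b_2$. Since $\hat A(b_2)=1$ and $\hat A(x')=0$, we get $\alpha x'=0$. So $x\in J_0$. ∎
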